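# Condition Z(q) and Boundary Regularity for the $\bar\partial_b$-Neumann Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend condition $Z(q)$ of Kohn and Hörmander to smoothly bounded domains in abstract CR manifolds of any codimension. The boundary may have an arbitrary set of characteristic points. Under this condition the $\bar\partial_b$-Neumann problem is subelliptic, and $\bar\partial_b$ has a homotopy formula that gains half a derivative up to the boundary in every Sobolev space. For manifolds of hypersurface type the condition is also necessary for such a formula.

**Contents.** 1. Introduction. 2. CR Manifolds and Condition $Z(q)$. 3. Carleman Estimates. 4. Integration over the Weight. 5. Concave Non-characteristic Points. 6. Regularity and Estimates for $\square_b$. 7. Necessity of Condition $Z(q)$. A. Higher Order Estimates.

## 1. Introduction

This paper concerns the $\bar\partial_b$-Neumann problem on a smoothly bounded, precompact domain $\Omega$ in a CR manifold $M$. Two special cases are classical. If $M$ is a complex manifold, the subelliptic estimate of order $\frac12$ holds on $(0,q)$-forms exactly when $\partial\Omega$ satisfies condition $Z(q)$ [4, 10]. If the boundary is empty, the corresponding condition is $Y(q)$ [4, 6]. We shall give the condition that governs the general case.

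Work on domains with boundary has mostly assumed that $M$ is strictly pseudoconvex and that $\Omega$ is defined by the real and imaginary parts of one CR function. In that setting Kuranishi [13] solved a weighted problem, Shaw [17] proved unweighted $L^2$ existence, and Diaz [3] obtained Sobolev estimates for a related problem on non-characteristic domains. Hladky proved sharp regularity for non-characteristic domains [7, 9] and studied the Heisenberg ball [8]. He found that the resolvent of $\square_b$ is not compact in his examples, and conjectured that this is generic.

The results closest to ours are for embedded pseudoconcave manifolds, where the kernels of Airapetyan and Henkin [1] are available. On small strictly pseudoconvex pieces of such manifolds, Laurent-Thiébaut and Shaw [14] obtained homotopy formulas with Hölder and $L^p$ estimates up to the boundary. We know of no earlier subelliptic boundary theory for abstract CR manifolds, nor of a necessary and sufficient condition.

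The main obstacle is the characteristic set. There the equations do not control the normal derivative and the tangential frames degenerate. For topological reasons, even a small ball usually has characteristic points.

Each boundary point carries a half-space of Levi forms, generated by the Levi forms of $M$ and the complex Hessian of a defining function. Our condition $Z(q)$ (Definition 2.2) asks for $Y(q)$ on $\overline\Omega$, and for the classical eigenvalue count for each of these forms on each complex hyperplane tangent to $\partial\Omega$. Let $n$ be the CR dimension, let $0\le q\le n$, and put $Q(u)=\|\bar\partial_bu\|^2+\|\bar\partial_b^*u\|^2+\|u\|^2$. The main theorem is the following.

**Theorem A.** *Suppose $\Omega$ satisfies $Z(q)$.*

*(a) There are linear operators $K,K',R$, bounded from $H^r(\Omega)$ to $H^{r+1/2}(\Omega)$ for every real $r$, such that on $(0,q)$-forms*
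$$f=\bar\partial_bKf+K'\bar\partial_bf+Rf.$$

*(b) For every $\epsilon<\frac12$ there is an estimate $\|u\|_{H^\epsilon(\Omega)}^2\le C_\epsilon Q(u)$ for $(0,q)$-forms $u\in\operatorname{Dom}\bar\partial_b\cap\operatorname{Dom}\bar\partial_b^*$. It holds with $\epsilon=\frac12$ for forms supported in a fixed compact set free of characteristic points.*

Thus $\square_b$ has compact resolvent. There is also a converse. Call a characteristic point *non-degenerate* if $\bar\partial_b\rho|_{\partial\Omega}$ vanishes transversally there, where $\rho$ is a defining function. For a generic domain every characteristic point is non-degenerate.

**Theorem B.** *Suppose that $M$ is of hypersurface type, or that all characteristic points of $\partial\Omega$ are non-degenerate. If the conclusion of Theorem A(a) holds, or if $\|u\|^2_{H^{1/2}(\Omega)}\le CQ(u)$ on $(0,q)$-forms, then $\Omega$ satisfies $Z(q)$.*

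In hypersurface type, therefore, $Z(q)$ is equivalent to the homotopy formula for every smooth domain. On non-characteristic domains in any codimension it is equivalent to the $\frac12$-estimate. The proof of Theorem B also confirms Hladky's conjecture (Corollary 7.2).

For the tangential Cauchy–Riemann equations we obtain the following.

**Theorem C.** *Suppose $\Omega$ satisfies $Z(q)$. There is a space $\mathcal H$ of closed $(0,q)$-forms, smooth on $\overline\Omega$, with $\dim\mathcal H=\dim\operatorname{Ker}\square_b<\infty$, and there is a linear operator $K_0$, such that for every real $r$ and every closed $(0,q)$-form $f\in H^r(\Omega)$*
$$f-\bar\partial_bK_0f\in\mathcal H,\qquad \|K_0f\|_{H^{r+1/2}(\Omega)}\le C_r\|f\|_{H^r(\Omega)}.$$
*No non-zero element of $\mathcal H$ has a primitive in any $H^r(\Omega)$.*

In particular, an exact form that is smooth on $\overline\Omega$ has a primitive that is smooth on $\overline\Omega$, characteristic points included. Theorem 6.2 gives a criterion for $\mathcal H=0$. It applies in high degrees to small balls in pseudoconcave manifolds, whether or not they are embeddable.

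Near characteristic points we do not solve a boundary value problem. For each $\lambda\ge0$, a Carleman estimate with weight $e^{-\lambda\rho}$ gives a homotopy operator on a full neighbourhood of the point. The $\lambda$-derivative of this operator is null-homotopic up to a lower order error. We apply the operator with parameter $\lambda$ to the part of the data at distance $1/\lambda$ from the boundary and integrate in $\lambda$. A trace inequality that is uniform across the characteristic set then gives the gain of half a derivative.

The algebra is modelled on the kernel formulas of Lieb–Range [15] and Gong [5]. We reach all Sobolev orders through Rychkov's reproducing formula [16], which Shi and Yao [18] used for $\bar\partial$. The passage from (a) to (b) resembles the proof that subellipticity is independent of the metric [2].

We do not know whether $\epsilon=\frac12$ is allowed in Theorem A(b) at characteristic points, or whether Theorem B needs non-degeneracy in higher codimension. We do not claim that the canonical solution is smooth at characteristic points. Such smoothness already fails for the Dirichlet problem [11].

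## 2. CR Manifolds and Condition Z(q)

Let $M$ be a smooth manifold of dimension $m=2n+d$ with $n\ge1$ and $d\ge0$. A CR structure is an involutive subbundle $T^{1,0}\subset\mathbb CTM$ of rank $n$ that meets its conjugate $T^{0,1}$ only in zero. Hypersurface type means $d=1$. A $(0,q)$-form is a section of $\bigwedge^q(T^{0,1})^*$.

Fix a Hermitian metric on $T^{1,0}$ and a smooth positive density. In a local orthonormal frame $L_1,\dots,L_n$,
$$\bar\partial_b=\sum\varepsilon_j\bar L_j+\text{terms of order }0,$$
where $\varepsilon_j$ is exterior multiplication by the form $\bar\theta^j$ dual to $\bar L_j$. Put $\iota_j=\varepsilon_j^*$.

Let $\Omega=\{\rho<0\}$ be precompact, with $\rho$ smooth and $d\rho\ne0$ on $\partial\Omega$. On $L^2(\Omega)$ we give $\bar\partial_b$ its maximal domain. Its Hilbert space adjoint is $\bar\partial_b^*$ and its formal adjoint is $\vartheta_b$. The self-adjoint operator associated to $Q$ is $\square_b$. The space $H^r(\Omega)$ consists of restrictions to $\Omega$ and has norm $\|\cdot\|_r$. Unlabelled norms are $L^2$ norms. A point of $\partial\Omega$ is *characteristic* if $\bar\partial_b\rho$ vanishes there.

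**Definition 2.1.** For $x\in M$ let
$$\mathcal N_x=\{(\lambda,\xi)\in[0,\infty)\times T_x^*M:\ \lambda\,d\rho+i\xi\text{ vanishes on }T_x^{0,1}\}.$$
The *Levi form* of $(\lambda,\xi)\in\mathcal N_x$ is
$$\mathcal L_{\lambda,\xi}(Z,\bar W)=\lambda\,(Z\bar W+\bar WZ)\rho(x)+i\xi([Z,\bar W]),\qquad Z,W\in C^\infty(T^{1,0}).$$

If $Z$ or $W$ is multiplied by a function, the derivatives of that function cancel by the definition of $\mathcal N_x$. So $\mathcal L_{\lambda,\xi}$ is a Hermitian form on $T^{1,0}_x$. The sets $\mathcal N_x$ form a smooth bundle of closed half-spaces of dimension $d+1$. The forms $\mathcal L_{0,\xi}$ are the usual Levi forms of $M$.

A Hermitian form $A$ on a space of dimension $l$ is called *$q$-admissible* if it has at least $l-q+1$ positive or at least $q+1$ negative eigenvalues. If $q\le l$ and the eigenvalues are $\mu_j=\mu_j^+-\mu_j^-$, this says that the continuous quantity
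$$\gamma_q(A)=\min_{|J|=q}\Big(\sum_{j\in J}\mu_j^++\sum_{j\notin J}\mu_j^-\Big)$$
is positive.

**Definition 2.2.** The domain $\Omega$ satisfies *condition $Z(q)$* if:

- **(Z1)** $\mathcal L_{0,\xi}$ is $q$-admissible for all $x\in\overline\Omega$ and all non-zero $(0,\xi)\in\mathcal N_x$;
- **(Z2)** $\mathcal L_{\lambda,\xi}|_E$ is $q$-admissible for all $x\in\partial\Omega$, all non-zero $(\lambda,\xi)\in\mathcal N_x$, and all complex hyperplanes $E\subset T_x^{1,0}$ on which $d\rho$ vanishes.

Condition (Z1) is $Y(q)$. Condition (Z2) asks for $n-q$ positive or $q+1$ negative eigenvalues on $E$, and it does not depend on the choice of $\rho$. At a non-characteristic point there is one hyperplane $E=E_x$. At a characteristic point every hyperplane occurs.

**Lemma 2.3.** *Suppose $Z(q)$ holds and $q\le n-1$. Then each $x\in\partial\Omega$ satisfies at least one of the following.*

*(I) For a suitable defining function, every $\mathcal L_{\lambda,\xi}$ with $0\neq(\lambda,\xi)\in\mathcal N_x$ is both $q$-admissible and $(q+1)$-admissible on $T^{1,0}_x$.*

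*(II) The point $x$ is non-characteristic, and each of these forms has at least $q+1$ negative eigenvalues on $E_x$.*

**Proof:** The two alternatives in (Z2) are open and mutually exclusive, and the set of pairs $((\lambda,\xi),E)$ at $x$ is connected. So one alternative holds for all pairs.

A form with exactly $p\ge1$ eigenvalues of one sign has only $p-1$ on a suitable hyperplane. Hence if $x$ is characteristic, either all the forms have $n-q+1$ positive eigenvalues or all have $q+2$ negative ones. Both cases give (I).

It remains to treat a non-characteristic point with $n-q$ positive eigenvalues on $E_x$. If $\lambda=0$ there are at most $q$ negative eigenvalues on $T_x^{1,0}$, so (Z1) gives $n-q+1$ positive ones. Replacing $\rho$ by $(e^{C\rho}-1)/C$ adds $2C\lambda\,Z\rho\,\bar W\rho$ to the Levi form. For each pair with $\lambda>0$ this produces $n-q+1$ positive eigenvalues when $C$ is large. That property is open in $(\lambda,\xi)$ and persists as $C$ increases. By compactness one $C$ serves for all pairs of unit length. ∎

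**Example 2.4.** Suppose $M$ is $p$-pseudoconcave, meaning that each $\mathcal L_{0,\xi}$ with $\xi\neq0$ has at least $p$ eigenvalues of each sign. In any coordinates let $\rho=|x|^2-\delta^2$. At the origin $\mathcal L_{\lambda,\xi}$ is $\mathcal L_{0,\xi}$ plus $\lambda$ times a positive definite form, so it has at least $p$ positive eigenvalues. This persists on a neighbourhood independent of $\delta$. Thus small balls satisfy $Z(q)$ for $q\ge n-p+1$. If $M$ is compact, their complements satisfy $Z(q)$ for $q\le p-2$. When $d=1$ these domains always have characteristic points, since every real $1$-form on $S^{2n}$ has a zero.

## 3. Carleman Estimates

We use pseudodifferential operators with a parameter $\lambda\ge0$, which is treated as an extra covariable. Let $\Lambda$ have symbol $(1+|\xi|^2+\lambda^2)^{1/2}$. Constants implied by $\lesssim$ are independent of $\lambda$.

**Lemma 3.1.** *Let $A_1,\dots,A_l$ each be a complex vector field plus $\lambda$ times a function. For $v$ with values in $\bigwedge^p\mathbb C^l$ put*
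$$\mathcal Q(v)=\Big\|\sum\varepsilon_jA_jv\Big\|^2+\Big\|\sum\iota_jA_j^*v\Big\|^2.$$
*Let $z_0=(x_0,\lambda_0,\xi_0)$ with $(\lambda_0,\xi_0)\ne0$. Suppose that at $z_0$ either some $A_j$ has non-zero principal symbol, or the matrix of principal symbols of $[A_j,A_k^*]$ is $p$-admissible. Then*
$$\|\Lambda^{1/2}\Psi v\|^2\lesssim\mathcal Q(v)+\|v\|^2$$
*for every scalar $\Psi$ of order $0$ with symbol supported in a small conic neighbourhood of $z_0$. The same holds without the parameter, and uniformly under small perturbations of the coefficients.*

**Proof:** Put $w=\Psi v$, so that $\mathcal Q(w)\lesssim\mathcal Q(v)+\|v\|^2$. Since $\iota_k\varepsilon_j=\delta_{jk}-\varepsilon_j\iota_k$,
$$\mathcal Q(w)=\sum\|A_jw\|^2+\sum(\varepsilon_j\iota_k[A_j,A_k^*]w,w).\tag{3.1}$$
In the first case $\|\Lambda w\|\lesssim\|A_jw\|+\|v\|$, while the second sum is $O(\|\Lambda w\|\|w\|)$.

In the second case a constant unitary change of frame makes the matrix diagonal at $z_0$, with entries $\mu_j$. For $\mu_j<0$ use $\|A_jw\|^2\ge-([A_j,A_j^*]w,w)$. This bounds $\mathcal Q(w)$ below by $(Gw,w)$, where $G$ has order one. Its symbol at $z_0$ is diagonal, with positive entries $\sum_{J}\mu_j^++\sum_{J^c}\mu_j^-$. Gårding's inequality finishes the proof. ∎

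Fix $x_0\in\overline\Omega$. Call a degree $p$ *good* if $\mathcal L_{\lambda,\xi}$ is $p$-admissible for every non-zero $(\lambda,\xi)\in\mathcal N_{x_0}$. This persists at nearby points. We assume that $q$ is good. If only (Z1) is known, all statements in this section that do not involve $\partial_\lambda$ remain true in degree $q$ with $\lambda$ fixed at $0$.

Identify a neighbourhood of $x_0$ with an open subset of a torus, with Lebesgue measure. Extend $\rho$, the $\bar L_j$ and the order zero part of $\bar\partial_b$ smoothly to the torus. Put
$$A_j=\bar L_j+\lambda\bar L_j\rho,\qquad D=e^{-\lambda\rho}\bar\partial_be^{\lambda\rho}=\sum\varepsilon_jA_j+\text{terms of order }0 .$$
Near $x_0$ the common zeros of the symbols of the $A_j$ are the points of $\mathcal N$. At those points $[A_j,A_k^*]$ has principal symbol $\mathcal L_{\lambda,\xi}(L_k,\bar L_j)$.

Choose a small neighbourhood $U$ of $x_0$ and a smooth real function $\beta$ that vanishes near $\overline U$. We require the zero set of $\beta$ to lie in the region where the original structure is unchanged and the good degrees remain good. Let $\{X_i\}$ consist of the operators $\beta\partial_k$ and $i\lambda\beta$ together with, for each $\bar L_j=X+iY$ with $X,Y$ real, the operators
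$$X+i\lambda\,Y\rho,\qquad Y-i\lambda\,X\rho.\tag{3.2}$$
Up to functions, these two span the same space as $A_j$ and $A_j^*$. Define
$$\Delta=1+\sum X_i^*X_i,\qquad P=DD^*+D^*D+1+\sum(\beta\partial_k)^*\beta\partial_k+\lambda^2\beta^2 .$$

**Lemma 3.2.** *In a good degree, $\|\Lambda^{1/2}v\|^2\lesssim(Pv,v)\approx(\Delta v,v)$.*

**Proof:** The first estimate follows from a microlocal partition of unity, using Lemma 3.1 where $\beta=0$ and ellipticity where $\beta\ne0$. Then (3.1) controls each $\|A_jv\|$, and $\|A_j^*v\|^2\le\|A_jv\|^2+C\|\Lambda^{1/2}v\|^2$. Hence $(\Delta v,v)\lesssim(Pv,v)$. The reverse inequality is clear. ∎

Write $N=N_p$ for $P^{-1}$ in a good degree $p$, and put $|v|_j=\|\Delta^{j/2}v\|$ for $j\in\mathbb Z$.

**Definition 3.3.** Let $\mathcal F$ be the set of smooth scalar functions that agree on $U$ with a smooth linear combination of the functions $L_j\rho$ and $\bar L_j\rho$. A *word* is a product of letters. A letter is a smooth matrix function independent of $\lambda$ (order $0$), an $X_i$ (order $1$), or an $N$ (order $-2$). Let $\mathcal A^r_i$ be the span of the words of order at most $r$ with at least $i$ letters from $\mathcal F$, and put $\mathcal A^r=\mathcal A_0^r$.

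By Lemma A.1 in the appendix,
$$|wv|_{j-r}\lesssim|v|_j\qquad(w\in\mathcal A^r,\ j\in\mathbb Z).\tag{3.3}$$
Introduce the derivation $\nabla=\partial_\lambda+[\rho,\cdot\,]$, and note that $\nabla D=0$. The Leibniz rule, with $\nabla N=-N(\nabla P)N$ and its analogue for commutators, gives
$$[\phi,\mathcal A_i^r]\subset\mathcal A_i^{r-1},\qquad[\rho,\mathcal A^r_i]\subset\mathcal A^{r-1}_{i+1},\qquad\nabla\mathcal A_i^r\subset\mathcal A^{r-1}_{i+1}\tag{3.4}$$
for every smooth scalar function $\phi$. We say that an operator is *supported in $U$* if its Schwartz kernel is supported in a fixed compact subset of $U\times U$.

**Lemma 3.4.** *Let $\chi\in C_0^\infty(U)$. There are $a,a',e\in\mathcal A^{-1}$, supported in $U$, such that on $(0,q)$-forms*
$$\chi^2=Da+a'D+e.\tag{3.5}$$
*If $q+1$ is also good, there are $g,g',h\in\mathcal A_1^{-3}+\mathcal A^{-4}$, supported in $U$, such that*
$$\nabla a'=Dg-g'D+h.\tag{3.6}$$

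**Proof:** Let $\mathcal J$ be the span of the words containing a function that vanishes on $U$. It is a two-sided ideal preserved by $\nabla$. Take $\chi_1\in C_0^\infty(U)$ equal to $1$ on the support of $\chi$. If $\phi$ vanishes on $U$ and $w$ is a word, then $\chi w\phi=\chi[\chi_1,w]\phi$. Iterating this with (3.4) shows that $\chi\mathcal J\subset\mathcal A^r$ for every $r$.

Modulo $\mathcal J$ we have $D^2\equiv0$ and $P\equiv DD^*+D^*D+1$, so $P$ commutes with $D$ and $D^*$. Put $b_q=D^*N_q$, $b_{q+1}=N_qD^*$ and, if $q+1$ is good, $b_{q+2}=N_{q+1}D^*$. Then
$$Db_q+b_{q+1}D\equiv1-N_q,\qquad Db_{q+1}+b_{q+2}D\equiv1-N_{q+1}.$$
Multiply the first identity on the right by $\nabla b_{q+1}$, and compute $D\nabla b_{q+1}$ by applying $\nabla$ to the second. This gives
$$\nabla b_{q+1}\equiv D(b_q\nabla b_{q+1})-(b_{q+1}\nabla b_{q+2})D+N_q\nabla b_{q+1}-b_{q+1}\nabla N_{q+1}.$$
The two bracketed operators lie in $\mathcal A_1^{-3}$, and the last two terms lie in $\mathcal A^{-4}$. Multiply the identities on both sides by $\chi$, set $a=\chi b_q\chi$ and $a'=\chi b_{q+1}\chi$, and include the terms containing $[D,\chi]$ in $e$ and $h$. ∎

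## 4. Integration over the Weight

Let $B$ be the Besov space $B^{1/2}_{2,\infty}(\Omega)$, with norm
$$\|v\|_B=\sup_{t\ge1}\,\inf\{t\|v_0\|+t^{-1}\|v_1\|_1:\ v=v_0+v_1\}.$$
It contains $H^{1/2}(\Omega)$.

**Definition 4.1.** A *local homotopy formula* at $x_0\in\overline\Omega$ is an identity
$$\chi f=\bar\partial_bTf+T'\bar\partial_bf+Sf\tag{4.1}$$
for $(0,q)$-forms $f\in\operatorname{Dom}\bar\partial_b$, where $\chi$ is smooth and equals $1$ near $x_0$, and $T,T',S$ are bounded from $L^2(\Omega)$ to $B$.

This notion does not depend on the metric or the density. By inserting cut-off functions on both sides we may support the operators in any neighbourhood of $x_0$.

In this section $x_0$ is a boundary point of type (I). We use coordinates $(x',s)$ on $U$ with $s=\rho$.

For $t=1,2,4,\dots$ let $\Pi_t$ be the spectral projection of $\Delta$ onto $[t^2,4t^2)$. For each $\lambda$ it has finite rank and smooth range. By Lemma 3.2, $\Pi_t=0$ unless $\lambda\lesssim t^2$. By (3.3),
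$$\|\Pi_tw\Pi_{t'}\|\lesssim t^r(t'/t)^j\qquad(w\in\mathcal A^r,\ j\in\mathbb Z).\tag{4.2}$$
For $\phi\in C_0^\infty(U)$ put $\delta(\phi)=1$ if $\phi\in\mathcal F$, and $\delta(\phi)=2$ otherwise.

**Lemma 4.2 (Trace Estimate).** *For every measurable family $v_\lambda$, uniformly in $s$ and $t$,*
$$\Big\|\phi\int_0^\infty(\Pi_tv_\lambda)(\cdot,s)\,d\lambda\Big\|_{L^2(dx')}\lesssim t^{\delta(\phi)}\Big(\int_0^\infty\|v_\lambda\|^2d\lambda\Big)^{1/2}.$$
*If $\Pi_t$ is replaced by $\partial_k\Pi_t$ or $\lambda\Pi_t$, the estimate holds with an extra factor $t^2$.*

**Proof:** Normalise the integral on the right to be $1$. Let $w_\lambda$ be $\Pi_tv_\lambda$, $t^{-2}\partial_k\Pi_tv_\lambda$ or $t^{-2}\lambda\Pi_tv_\lambda$. By Lemma A.1, $\int|w_\lambda|_j^2d\lambda\lesssim t^{2j}$ for $j\ge0$. Take $0\le\chi\in C_0^\infty(U)$ equal to $1$ on the support of $\phi$, and set
$$F(x,y)=\chi(x)\Big|\int e^{i\lambda y}w_\lambda(x)\,d\lambda\Big|^2,\qquad y\in\mathbb R.$$
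The operators (3.2) correspond to the real vector fields $\tilde X=X+(Y\rho)\partial_y$ and $\tilde Y=Y-(X\rho)\partial_y$. By Plancherel's theorem and the Leibniz rule, a derivative of $F$ has $L^1$ norm $O(t^j)$, where $j$ counts each $\tilde X$ or $\tilde Y$ once and each $\partial_s$ or $\partial_y$ twice. In particular
$$\int F(x',s,0)\,dx'\le\|\partial_s\partial_yF\|_{L^1}\lesssim t^4,$$
which is the case $\delta(\phi)=2$.

For the other case we must show that $\int|\bar L_j\rho|^2F(x',s,0)\,dx'\lesssim t^2$ for each $j$. We have
$$(Y\rho)\tilde X-(X\rho)\tilde Y=|\bar L_j\rho|^2\partial_y+W,$$
where $W=(Y\rho)X-(X\rho)Y$ is tangent to the level sets of $\rho$. Let $\Sigma=\{\rho=s\}\subset U\times\mathbb R$. Apply the identity to $F$ and integrate over $\Sigma\cap\{y<0\}$ to obtain
$$\int|\bar L_j\rho|^2F(x',s,0)\,dx'\lesssim\int_\Sigma\big(|Y\rho||\tilde XF|+|X\rho||\tilde YF|+F\big).$$
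The last term is at most $\|\partial_sF\|_{L^1}\lesssim t^2$.

For the first term put $\eta=Y\rho\,((Y\rho)^2+t^{-2})^{-1/2}$. Then $|\eta|\le1$, $|Y\eta|\lesssim t$ and $|Y\rho|\le\eta\,Y\rho+t^{-1}$. Apply the divergence theorem on $\{\rho<s\}$ to the Lipschitz vector fields $\eta|\tilde XF|\,\tilde Y$ and $|\tilde XF|\,\partial_s$. This gives
$$\int_\Sigma|Y\rho||\tilde XF|\lesssim\|\tilde Y\tilde XF\|_{L^1}+t\|\tilde XF\|_{L^1}+t^{-1}\|\partial_s\tilde XF\|_{L^1}\lesssim t^2 .$$
The second term is treated in the same way. ∎

No lower bound for $|\bar\partial_b\rho|$ was used. This is why characteristic points need no separate argument.

**Lemma 4.3.** *Let $\psi\in C_0^\infty(\mathbb R)$ be supported in $[-2,-1]$, and let $c$ be supported in $U$. The following operators are bounded from $L^2(\Omega)$ to $B$:*

*(a) $T=\int_0^\infty\lambda\,e^{\lambda\rho}\,c\,\psi(\lambda\rho)\,d\lambda$, if $c\in\mathcal A_2^{-3}+\mathcal A_1^{-4}+\mathcal A^{-5}$;*

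*(b) $T=\int_0^\infty\lambda^{-1}e^{\lambda\rho}\,c\,\psi(\lambda\rho)\,d\lambda$, if $c\in\mathcal A^{-1}$.*

**Proof:** The integrands vanish for small $\lambda$, and the factor $e^{\lambda\rho}$ makes the integrals converge absolutely in $L^2_{loc}(\Omega)$. It suffices to write $T=\sum_tT_t$ with
$$\|T_tf\|\lesssim t^{-1}\|f\|,\qquad\|T_tf\|_1\lesssim t\|f\|.\tag{4.3}$$

(a) Commute the letters from $\mathcal F$ to the ends of each word. By (3.4), each commutator removes one such letter and lowers the order by one. So we may assume that $c=\phi w\phi'$, with $\phi,\phi'\in C_0^\infty(U)$ and $w\in\mathcal A^{-1-\delta(\phi)-\delta(\phi')}$. Define $T_{t,t'}$ by replacing $w$ with $\Pi_tw\Pi_{t'}$, and put $T_t=\sum_{t'}T_{t,t'}$.

Regard $T_{t,t'}$ as an integral operator in the variable $s<0$, whose kernel takes values in operators on $L^2(dx')$. Let $\tau_{\phi,s,t}$ be the map estimated in Lemma 4.2. The kernel at $(s,s')$ is
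$$\tau_{\phi,s,t}\circ\big(\lambda e^{\lambda s}\psi(\lambda s')\,\Pi_tw\Pi_{t'}\big)\circ\tau_{\bar\phi',s',t'}^*,$$
where the middle factor acts separately for each $\lambda$. Only $1\le\lambda|s'|\le2$ contributes. By Lemma 4.2 and (4.2), the kernel has norm at most
$$C\,t^{-1}\min(t/t',t'/t)\;|s'|^{-1}e^{-|s|/|s'|}.$$
Schur's test with the function $|s|^{-1/2}$ shows that $|s'|^{-1}e^{-|s|/|s'|}$ defines a bounded operator on $L^2(-\infty,0)$. Summing over $t'$ gives the first bound in (4.3). Differentiating $e^{\lambda\rho}\phi\Pi_t$ costs at most a factor $t^2$ in Lemma 4.2, and this gives the second.

(b) Write $\psi(z)=z^2\psi_1(z)$ and use $c\rho^2=[\rho,[\rho,c]]+2\rho c\rho-\rho^2c$. The double commutator lies in $\mathcal A_2^{-3}$, so it is covered by (a). The other two terms have the form
$$\chi\int_0^\infty\alpha(\lambda\rho)\,c\,\psi_2(\lambda\rho)\frac{d\lambda}\lambda,$$
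where $\chi\in C_0^\infty(U)$, $\alpha(z)$ is $ze^z$ or $z^2e^z$, and $\psi_2$ is supported in $[-2,-1]$. Define $T_t$ by replacing $c$ with $\Pi_tc$, which has norm $O(t^{-1})$. The integrals of $|\alpha(\lambda\rho)|^2$ and $|\psi_2(\lambda\rho)|^2$ against $d\lambda/\lambda$ are finite and independent of $\rho<0$. By the Cauchy–Schwarz inequality,
$$\|T_tf\|^2\lesssim\int\|\Pi_tc\,\psi_2(\lambda\rho)f\|^2\frac{d\lambda}\lambda\lesssim t^{-2}\|f\|^2.$$
A derivative falling on $\Pi_t$ costs $t^2$. So does a derivative falling on $\alpha(\lambda\rho)$, because $\int_0^{Ct^2}|\lambda\alpha'(\lambda\rho)|^2d\lambda/\lambda\lesssim t^4$. ∎

**Proposition 4.4.** *There is a local homotopy formula at each boundary point of type (I).*

**Proof:** Apply Lemma 3.4 with $\chi=1$ near $x_0$. Write $\hat w=e^{\lambda\rho}we^{-\lambda\rho}$, so that $\hat D=\bar\partial_b$ and $\partial_\lambda\hat w=\widehat{\nabla w}$. Choose a smooth $\theta_0$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\theta=\theta_0(\lambda\rho)$, and let $\nu$ be exterior multiplication by $\bar\partial_b\theta$. A dot denotes $\partial_\lambda$.

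Let $f\in\operatorname{Dom}\bar\partial_b$. The forms $\dot\theta f$ and $\nu f$ vanish near $\partial\Omega$, and we extend them by zero. By (3.5),
$$\chi^2\dot\theta f=\bar\partial_b\hat a\dot\theta f+\hat a'\dot\theta\,\bar\partial_bf+\hat e\dot\theta f+\hat a'\dot\nu f.$$
By (3.6) and the relation $\bar\partial_b\nu=-\nu\bar\partial_b$,
$$\hat a'\dot\nu f=\partial_\lambda(\hat a'\nu f)-\bar\partial_b\hat g\nu f-\hat g'\nu\,\bar\partial_bf-\hat h\nu f.$$
Integrate over $0<\lambda<\infty$. On $\Omega$ we have $\int\dot\theta\,d\lambda=1$. The form $\hat a'\nu f$ vanishes at $\lambda=0$, and it tends to zero in $L^2_{loc}(\Omega)$ as $\lambda\to\infty$ because $\|e^{-\lambda\rho}\nu f\|\lesssim\lambda\|f\|$. We obtain (4.1), with $\chi^2$ in place of $\chi$, and with
$$T=\int_0^\infty(\hat a\dot\theta-\hat g\nu)\,d\lambda,\quad T'=\int_0^\infty(\hat a'\dot\theta-\hat g'\nu)\,d\lambda,\quad S=\int_0^\infty(\hat e\dot\theta-\hat h\nu)\,d\lambda .$$
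The terms containing $\dot\theta$ are covered by Lemma 4.3(b), with $\psi(z)=ze^{-z}\theta_0'(z)$. Since $\nu=\lambda\theta_0'(\lambda\rho)\sum(\bar L_j\rho)\varepsilon_j$ supplies a further letter from $\mathcal F$, the other terms are covered by Lemma 4.3(a). ∎

## 5. Concave Non-characteristic Points

At a point of type (II) the degree $q+1$ need not be good. Here we shall instead obtain a direct estimate after a change of metric.

Near any non-characteristic point choose coordinates $(x',s)$ with $s=\rho$. Choose an orthogonal frame with $\bar L_j\rho=0$ for $j<n$ and $\bar L_n=\partial_s+Y$, where $Y$ is a complex vector field in the $x'$ directions. Write $u=u^\top+\varepsilon_nu^\perp$, where neither component involves $\bar\theta^n$. Let $\Lambda_\top$ have symbol $(1+|\xi'|^2)^{1/2}$.

The coefficient of $\partial_s$ in $\bar\partial_b+\vartheta_b$ is invertible. As for the $\bar\partial$-Neumann problem [4, 10], this has two consequences for forms supported near the point. First, Friedrichs' lemma shows that smooth forms with $u^\perp=0$ on $\partial\Omega$ are dense in the domain of $Q$. Second, solving for $\Lambda_\top^{-1/2}\partial_sv$ gives
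$$\|v\|_{1/2}\lesssim\|\Lambda_\top^{1/2}v\|+\|\bar\partial_bv\|+\|\vartheta_bv\|\tag{5.1}$$
whenever the right side is finite.

**Lemma 5.1.** *At a point $x_0$ of type (II), the metric and density can be chosen so that $\|u\|_{1/2}^2\lesssim Q(u)$ for $(0,q)$-forms in the domain of $Q$ supported near $x_0$.*

**Proof:** Use Lebesgue measure and declare $\bar L_1,\dots,\bar L_{n-1},\kappa\bar L_n$ orthonormal, where $\kappa>0$ is a small constant. Let $Q_0$ be the form $\|\bar\partial_bu\|^2+\|\vartheta_bu\|^2$ computed from the principal part $d^\top+\kappa\varepsilon_n\bar L_n$, where $d^\top=\sum_{j<n}\varepsilon_j\bar L_j$. Let $\mathcal Q^\top$ be the corresponding form for $d^\top$. For smooth $u$ with $u^\perp=0$ on $\partial\Omega$, an integration by parts gives
$$Q_0(u)=\mathcal Q^\top(u^\top)+\mathcal Q^\top(u^\perp)+\kappa^2\big(\|\bar L_nu^\top\|^2+\|\bar L_n^*u^\perp\|^2\big)+2\kappa\operatorname{Re}([\bar L_n,d^{\top*}]u^\top,u^\perp).$$
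Call the sum of the first three terms $Q_1(u)$. The commutator is tangential and of first order, so the last term is $O(\kappa\|\Lambda_\top^{1/2}u\|^2)$.

Fix a tangential covector $\xi'\ne0$ at $x_0$ and put $\zeta=-i\xi'(Y)$. Then $\zeta\,ds+i\xi'$ annihilates $\bar L_n$. Let $\Psi$ be a tangential operator of order $0$ with symbol supported near $(x_0,\xi')$.

Suppose $\operatorname{Re}\zeta\ge0$. Either $\xi'(\bar L_j)\neq0$ for some $j<n$, or $\zeta\,ds+i\xi'=\lambda\,d\rho+i\xi$ with $(\lambda,\xi)\in\mathcal N_{x_0}$. In the second case the symbols of $[\bar L_j,\bar L_k^*]$, $j,k<n$, represent $\mathcal L_{\lambda,\xi}|_E$, which has $q+1$ negative eigenvalues. So Lemma 3.1 applies on each level set of $s$ in degrees $q$ and $q-1$. It gives $\|\Lambda_\top^{1/2}\Psi u\|^2\le CQ_1(u)+C\|u\|^2$.

Suppose $\operatorname{Re}\zeta<0$. Then the symbol of $Y$ has positive real part. On $\{s<0\}$ we have $\operatorname{Re}(\bar L_nv,v)\ge\operatorname{Re}(Yv,v)$ for all $v$, and $\operatorname{Re}(\bar L_n^*v,v)=\operatorname{Re}(Yv,v)$ if $v$ vanishes on the boundary. By Gårding's inequality,
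$$\|\Lambda_\top^{1/2}\Psi u\|^2\le C\big(\|\bar L_nu^\top\|+\|\bar L_n^*u^\perp\|+\|u\|\big)\|u\|\le Q_1(u)+C_\kappa\|u\|^2 .$$

A finite partition of unity now gives $\|\Lambda_\top^{1/2}u\|^2\le CQ_1(u)+C_\kappa\|u\|^2$, with $C$ independent of $\kappa$. For small $\kappa$ we can replace $Q_1$ by $Q_0$ and absorb the error. Density and (5.1) complete the proof. ∎

**Proposition 5.2.** *There is a local homotopy formula at each boundary point of type (II).*

**Proof:** Extend the metric and density of Lemma 5.1 to $\overline\Omega$, and let $G=(1+\square_b)^{-1}$. For $f\in\operatorname{Dom}\bar\partial_b$,
$$f=\bar\partial_b(\bar\partial_b^*Gf)+\bar\partial_b^*G\,\bar\partial_bf+Gf .\tag{5.2}$$
Let $\chi$ be a real cut-off function supported near $x_0$. The operators $G$ on $(0,q)$-forms and $\bar\partial_b^*G$ on $(0,q+1)$-forms map $L^2$ boundedly into the domain of $Q$. After multiplication by $\chi$ they therefore map into $H^{1/2}$.

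For the first term we use the commutator argument of [12]. Put $u=Gf$, $\mathcal D=\bar\partial_b+\vartheta_b$ and $\Psi=\chi\Lambda_\top^{1/2}(1+\epsilon\Lambda_\top)^{-1}\chi$. The operator $\Psi$ preserves the domain of $Q$. Since $\partial_s$ has a constant coefficient in $\mathcal D$, the commutator $[\mathcal D,\Psi]$ is tangential of order $\frac12$, uniformly in $\epsilon$. By Lemma 5.1,
$$Q(\Psi u)=(f,\Psi^2u)+([\mathcal D,\Psi]u,\mathcal D\Psi u)-(\mathcal Du,[\mathcal D,\Psi]\Psi u)\lesssim\|f\|\,Q(\Psi u)^{1/2}.$$
Letting $\epsilon\to0$ gives $\|\Lambda_\top^{1/2}\chi^2\bar\partial_b^*u\|\lesssim\|f\|$. Also $\|\bar\partial_b\bar\partial_b^*u\|\le\|f\|$ and $\vartheta_b\bar\partial_b^*u=0$. So (5.1) shows that $\chi^2\bar\partial_b^*G$ maps $L^2$ into $H^{1/2}$. Now multiply (5.2) by a smaller cut-off function. ∎

## 6. Regularity and Estimates for $\square_b$

Assume $Z(q)$. At interior points, (3.5) with $\lambda=0$ is a local homotopy formula, because $\mathcal A^{-1}$ maps $L^2$ into $H^{1/2}$. For $q=n$ the same identity serves at boundary points, applied to the extension of $f$ by zero. Together with Lemma 2.3 and Propositions 4.4 and 5.2, this gives a local homotopy formula at every point of $\overline\Omega$.

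We work in charts that map into the half-space $\{s<0\}$, and we extend $\bar\partial_b$ from the chart to an operator on $\mathbb R^m$ with compactly supported coefficients. Call an operator $C$ *causal* if $Cf|_{s<0}$ depends only on $f|_{s<0}$. Convolution with a kernel supported in $\{s\ge0\}$ is causal.

**Proof of Theorem A(a):** Call a sequence $(C_j)_{j\ge0}$ of causal operators *dyadic* if $\|C_j\|_{H^\sigma\to H^{\sigma+\alpha}}\le C_{\sigma,\alpha}2^{j\alpha}$ on $\mathbb R^m$ for all real $\sigma,\alpha$. For such a sequence we have, on the half-space,
$$\sum4^{jr}\|C_jf\|^2\lesssim\|f\|_r^2,\qquad\Big\|\sum C_jv_j\Big\|^2_{r+1/2}\lesssim\sum4^{jr}\|v_j\|_B^2.\tag{6.1}$$
For the first inequality, note that the Littlewood–Paley pieces $f_i$ of an extension of $f$ satisfy $\|C_jf_i\|\lesssim2^{-l|i-j|}\|f_i\|$ for every $l$. For the second, extend $v_j$ by even reflection and split it with $t=2^{j/2}$ in the definition of $B$. This gives $\|C_jv_j\|_\sigma\lesssim2^{j(\sigma-1/2)}\|v_j\|_B$ for all $\sigma$. In both cases Young's inequality for sequences finishes the argument.

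There is a Schwartz function $\phi$ supported in $\{s\ge0\}$ such that $\hat\phi-1$ vanishes to infinite order at the origin [16, Theorem 4.1]. Put $p_j(\xi)=\hat\phi(2^{-j}\xi)$ for $j\ge0$, and $p_{-1}=0$. Following [16], let $\Phi_j$ and $\Psi_j$ have the symbols
$$p_j-p_{j-1}\qquad\text{and}\qquad(p_j+p_{j-1})(2-p_j^2-p_{j-1}^2).$$
Their product is the increment of $2p_j^2-p_j^4$, so $\sum\Psi_j\Phi_j=1$. Both symbols are $O(2^{j\alpha})$ in $S^{-\alpha}_{1,0}$ for every real $\alpha$. Hence $\Phi_j$, $\Psi_j$, their commutators with $\bar\partial_b$, and $2^j[\chi,\Psi_j]$ are all dyadic sequences.

Let $f$ be smooth and supported in the chart. Apply (4.1) to $\Phi_jf$, then apply $\Psi_j$ and sum. This gives $\chi f=\bar\partial_bKf+K'\bar\partial_bf+Rf$, where
$$K=\sum\Psi_jT\Phi_j,\qquad K'=\sum\Psi_jT'\Phi_j,$$
$$R=\sum\Big(\Psi_jS\Phi_j+[\Psi_j,\bar\partial_b]T\Phi_j+\Psi_jT'[\bar\partial_b,\Phi_j]+[\chi,\Psi_j]\Phi_j\Big).$$
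By (6.1), all three operators map $H^r$ to $H^{r+1/2}$ for every $r$. Patch finitely many such formulas with a partition of unity. The commutators of $\bar\partial_b$ with the cut-off functions have order zero, so the resulting terms can be included in $R$. The identity extends to $H^r(\Omega)$ by density. ∎

**Proof of Theorem A(b):** We may assume that $u$ is supported in a chart, and that the forms are trivialised so that the inner product is Euclidean. Multiplying the homotopy formula by a cut-off function gives
$$u=\bar\partial_bv+w,\qquad\|v\|_{\sigma+1/2}\lesssim\|u\|_\sigma,\qquad\|w\|_{1/2}^2\lesssim Q(u).$$
For a causal Fourier multiplier $C$ of order zero it follows that
$$(Cu,u)=(Cv,\bar\partial_b^*u)+([C,\bar\partial_b]v,u)+(Cw,u).\tag{6.2}$$

Let $u^0$ be the extension of $u$ by zero. Suppose that $\|u^0\|_\sigma^2\lesssim Q(u)$ for some $0\le\sigma<\frac12$, and put $2\epsilon=\sigma+\frac12$. Choose $0\le\varphi\in C_0^\infty(\{s>0\})$ with integral $1$, and let $C$ have the symbol
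$$c_J(\xi)=\sum_{j=0}^J4^{j\epsilon}\big(1-\hat\varphi(2^{-j}\xi)\big).$$
Since $0<2\epsilon<1$, these symbols are bounded in $S_{1,0}^{2\epsilon}$. So the right side of (6.2) is at most a constant times
$$\|v\|_{2\epsilon}\,Q(u)^{1/2}+\|w\|_{1/2}\|u^0\|_\sigma\lesssim Q(u),$$
uniformly in $J$. The left side equals $(Cu^0,u^0)$. The functions $\operatorname{Re}c_J$ are non-negative and increase to a limit that is $\gtrsim|\xi|^{2\epsilon}$ for $|\xi|\ge1$. Hence $\|u^0\|_\epsilon^2\lesssim Q(u)$. Starting from $\sigma=0$ we reach the exponents $\frac14,\frac38,\dots$, which tend to $\frac12$.

Near a non-characteristic point we may take $u$ smooth, and use (6.2) with $C=\Lambda_\top$. Together with (5.1) this gives
$$\|u\|_{1/2}^2\lesssim\|v\|_1Q(u)^{1/2}+\|w\|_{1/2}\|u\|_{1/2}+Q(u)\lesssim\|u\|_{1/2}Q(u)^{1/2}+Q(u),$$
which is the $\frac12$-estimate. In the interior it follows from Lemma 3.2. ∎

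Rellich's lemma and the spectral theorem now give Hodge theory on $\Omega$.

**Corollary 6.1.** *On $(0,q)$-forms, $\square_b$ has compact resolvent and finite dimensional kernel, and*
$$L^2(\Omega)=\operatorname{Range}\bar\partial_b\oplus\operatorname{Range}\bar\partial_b^*\oplus\operatorname{Ker}\square_b.$$

**Proof of Theorem C:** Let $\mathcal Z^r$ be the space of closed $(0,q)$-forms in $H^r(\Omega)$. On $\mathcal Z^r$ we have $1-R=\bar\partial_bK$, so $R$ is a compact operator on $\mathcal Z^r$. Its generalised eigenspace $F$ for the eigenvalue $1$ is finite dimensional. Since $R$ is invertible on $F$ and gains regularity, $F$ consists of smooth forms and does not depend on $r$.

Let $\pi$ be the Riesz projection onto $F$. Both $\pi$ and the inverse of $1-R$ on $\operatorname{Ker}\pi$ are consistent for different $r$, and $f=\bar\partial_bK(1-R)^{-1}f$ for $f\in\operatorname{Ker}\pi$. Put $F_0=F\cap\bar\partial_bC^\infty(\overline\Omega)$, and let $\mathcal H$ be a complement of $F_0$ in $F$. Define $K_0$ to be $K(1-R)^{-1}$ on $\operatorname{Ker}\pi$, a linear choice of smooth primitives on $F_0$, and zero on $\mathcal H$.

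Suppose $\bar\partial_bu\in\mathcal H$ with $u\in H^r(\Omega)$, and choose smooth $u_i\to u$ in $H^r$. Each $(1-\pi)\bar\partial_bu_i$ has a smooth primitive, so $\pi\bar\partial_bu_i\in F_0$. Passing to the limit in $\mathcal Z^{r-1}$ gives $\bar\partial_bu\in F_0\cap\mathcal H=0$. Thus $\mathcal H$ represents the $L^2$ cohomology, which is $\operatorname{Ker}\square_b$ by Corollary 6.1. ∎

**Theorem 6.2.** *Let $q\ge1$. Suppose $\mathcal L_{\lambda,\xi}$ has at least $n-q+1$ positive eigenvalues for all $x\in\overline\Omega$ and all non-zero $(\lambda,\xi)\in\mathcal N_x$. Then $\mathcal H=0$. In particular this holds on the small balls of Example 2.4 for $q\ge n-p+1$.*

**Proof:** Condition $Z(q)$ holds, and the degrees $q$ and $q+1$ are good at every point of $\overline\Omega$ for the same $\rho$. Fix $\lambda_0\ge1$ and put $D_0=e^{-\lambda_0\rho}\bar\partial_be^{\lambda_0\rho}$. At interior points, (3.5) at $\lambda=\lambda_0$ is a local formula for $D_0$ whose operators have $L^2$ norm $O(\lambda_0^{-1/2})$.

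At boundary points repeat Section 4, evaluating the operators of Section 3 at $\lambda_0+\lambda$ but leaving $e^{\pm\lambda\rho}$ and $\theta$ unchanged. Then $\hat D=D_0$. The bounds (4.3) hold uniformly in $\lambda_0$, and $T_t=0$ unless $t^2\gtrsim\lambda_0$. So we again obtain a local formula for $D_0$ with norms $O(\lambda_0^{-1/2})$.

A partition of unity gives $1-R=D_0K$ on the $L^2$ kernel of $D_0$, with $\|R\|\lesssim\lambda_0^{-1/2}$. For large $\lambda_0$ the operator $1-R$ is invertible on this kernel. So the $L^2$ cohomology of $D_0$, and hence that of $\bar\partial_b$, vanishes in degree $q$. ∎

## 7. Necessity of Condition Z(q)

We use Gaussian test forms, as Hörmander did [10]. The lower bound they give must be uniform as the base point approaches the characteristic set.

**Proposition 7.1.** *Suppose that the conclusion of Theorem A(a) holds, or that the $\frac12$-estimate holds on $\Omega$. Then (Z1) holds. If $q\le n-1$, there is also $c>0$ such that $\gamma_q(\mathcal L_{\lambda,\xi}|_{E_x})\ge c\,|(\lambda,\xi)|$ for all non-characteristic $x\in\partial\Omega$ and all $(\lambda,\xi)\in\mathcal N_x$.*

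**Proof:** Write $\|u\|_*$ for the $H^{-1/4}$ norm of the extension of $u$ by zero. Let $u$ be in the domain of $Q$. Pairing the homotopy formula with $u$, and using $r=-\frac14$, gives
$$\|u\|^2\lesssim\|u\|_*\big(\|\bar\partial_bu\|_*+\|\bar\partial_b^*u\|_*+\|u\|_*\big).\tag{7.1}$$
The $\frac12$-estimate gives instead
$$\|u\|^2\lesssim\|u\|_*\|u\|_{1/4}\lesssim\|u\|_*\|u\|^{1/2}Q(u)^{1/4}.\tag{7.2}$$

Cover $\partial\Omega$ by finitely many charts $(x',s)$ with $s=\rho$, and translate a given non-characteristic point to the origin. Write $\omega=\lambda\,d\rho+i\xi=\zeta\,ds+i\xi'$, and extend $\omega$ with constant coefficients. By homogeneity and continuity we may assume that $|\zeta|^2+|\xi'|^2=1$ and $\operatorname{Re}\zeta>0$. Choose a frame as in Section 5, with $L_1,\dots,L_{n-1}$ orthonormal and $\mathcal L_{\lambda,\xi}|_E$ diagonal at the origin with entries $\mu_j$.

For a Schwartz function $b(y)$ on $\mathbb R^{m-1}$ put
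$$[b]=c_\tau\,\chi(x)\,e^{\tau(\zeta s+i\xi'\cdot x')}\,b(\sqrt\tau x').$$
Here $\chi$ is a cut-off function equal to $1$ near the origin, and the constant $c_\tau$ is chosen so that $\|[b]\|\to\|b\|$ as $\tau\to\infty$. Taking Fourier transforms gives
$$\limsup_{\tau\to\infty}\tau^{1/2}\|[b]\|_*^2\le C\|b\|^2\int_{\mathbb R}\frac{(|\xi'|^2+\sigma^2)^{-1/4}\operatorname{Re}\zeta}{\pi|\zeta-i\sigma|^2}\,d\sigma\le C'\|b\|^2.\tag{7.3}$$
Indeed, the integral is at most $|\xi'|^{-1/2}$. It is also at most the Poisson integral of $|\sigma|^{-1/2}$, which is $\sqrt2\operatorname{Re}(\zeta^{-1/2})$. So $C'$ does not depend on the point or on $\omega$.

Let $\ell_j$ be the linear part of $x'\mapsto\omega(\bar L_j)(x',0)$. Let $a_j$ be the sum of $\ell_j(y)$ and the tangential part of $\bar L_j(0)$, acting in $y$. Taylor's formula gives $\bar L_j[b]=\sqrt\tau\,[a_jb]+O(1)$ in $L^2$. For $J\subset\{1,\dots,n-1\}$ with $|J|=q$, set
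$$u_\tau=\big([b]-\sqrt\tau\,s\,[a_nb]\big)\bar\theta^J .$$
This form lies in the domain of $Q$ because $u_\tau^\perp=0$. The correction has norm $O(\tau^{-1/2})$, and it cancels the leading term of $\bar L_n[b]$. Therefore
$$\bar\partial_bu_\tau=\sqrt\tau\sum_{j<n,\ j\notin J}[a_jb]\,\varepsilon_j\bar\theta^J+O(1),\qquad\bar\partial_b^*u_\tau=\sqrt\tau\sum_{j\in J}[a_j^*b]\,\iota_j\bar\theta^J+O(1).\tag{7.4}$$

For $j,k<n$ we have $[a_j,a_k]=\omega([\bar L_j,\bar L_k])=0$ and $[a_j,a_k^*]=\mu_j\delta_{jk}$. Choose linear coordinates $y=(z,y'')$ with $\bar L_j(0)=\partial/\partial\bar z_j$. The first relation gives a quadratic polynomial $\Phi$ with $\ell_j=\partial\Phi/\partial\bar z_j$. By the second, after subtracting a polynomial holomorphic in $z$ we may assume $\Phi=\frac12\sum\mu_j|z_j|^2+i\Theta$ with $\Theta$ real. Take
$$b=\exp\Big(-i\Theta-|y''|^2-\tfrac12\sum\nu_j|z_j|^2\Big),$$
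where $\nu_j=|\mu_j|$ if $\mu_j\ne0$ and $\nu_j=\epsilon>0$ otherwise. If $\mu_j\neq0$, then $\|a_jb\|^2=\mu_j^-\|b\|^2$ and $\|a_j^*b\|^2=\mu_j^+\|b\|^2$. If $\mu_j=0$, both equal $\frac\epsilon4\|b\|^2$.

Choose $J$ to realise $\gamma_q$. Insert (7.3) and (7.4) into (7.1) or (7.2), and let $\tau\to\infty$. The error terms disappear in the limit, leaving $\gamma_q+n\epsilon\ge c$ with $c$ independent of the point. Now let $\epsilon\to0$.

At interior points apply the same calculation to $\chi e^{i\tau\xi\cdot x}b(\sqrt\tau x)\bar\theta^J$, using all $n$ vector fields and no correction term. This gives $\gamma_q(\mathcal L_{0,\xi})\ge c|\xi|$ on $\Omega$, and hence on $\overline\Omega$. ∎

**Proof of Theorem B:** It remains to prove (Z2) at a characteristic point $x$ when $q\le n-1$. Call $E\subset T^{1,0}_x$ a *limit hyperplane* if it is a limit of spaces $E_{x_i}$ at non-characteristic boundary points $x_i\to x$. By Proposition 7.1 and continuity, (Z2) holds for every limit hyperplane. If $x$ is non-degenerate, every hyperplane is a limit hyperplane and we are done.

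Now let $d=1$. For $Z,W\in T^{1,0}_x$ put $\beta(Z,W)=(Z+\bar Z)\bar W\rho(x)$. This is the derivative of $\bar\partial_b\rho$ along the vector $Z+\bar Z$, which is tangent to $\partial\Omega$. So whenever $\beta(Z,\cdot)\ne0$, its kernel is a limit hyperplane. By (Z1) we have $\mathcal L_{0,d\rho}\ne0$, so $\beta\neq0$ and limit hyperplanes exist.

On each limit hyperplane one alternative of (Z2) holds for all $(\lambda,\xi)$, by connectedness. Taking $(\lambda,\xi)=(0,\pm d\rho)$ shows that the first alternative forces $2(n-q)\le n-1$, and that the second forces $2(q+1)\le n-1$. These are incompatible, so all limit hyperplanes satisfy the same alternative. We treat the first. The second is identical with signs reversed and $q+1$ in place of $n-q$.

Fix a non-zero $(\lambda,\xi)\in\mathcal N_x$, and let $A=\mathcal L_{\lambda,\xi}$ have exactly $p$ positive eigenvalues. Then $p\ge n-q\ge1$. It suffices to find a limit hyperplane on which $A$ has fewer than $p$. For then $p-1\ge n-q$, and every hyperplane satisfies (Z2).

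Since $d=1$, we have $\lambda\,d\rho+i\xi=\zeta\,d\rho$ for some complex $\zeta\ne0$, and $A(Z,\bar W)=\zeta Z\bar W\rho+\bar\zeta\,\bar WZ\rho$. Consider the real bilinear form $b=\operatorname{Im}(\zeta\beta)$. By integrability $\bar Z\bar W\rho(x)$ is symmetric in $Z$ and $W$, so
$$b(Z,W)-b(W,Z)=\operatorname{Im}A(Z,\bar W).$$
Hence $V=\{W:b(\cdot,W)=0\}$ is isotropic for $\operatorname{Im}A$. Enlarge it to a maximal isotropic real subspace $V'$.

The image of $V'$ in $T^{1,0}_x/\operatorname{Ker}A$ is Lagrangian, and $A$ is real on it. If $A$ were negative definite there, a real orthogonal basis of this image would be a complex orthogonal basis of the quotient, and $p$ would be $0$. So there is $Y\in V'\setminus\operatorname{Ker}A$ with $A(Y,\bar Y)\ge0$.

The functional $W\mapsto\operatorname{Im}A(Y,\bar W)$ vanishes on $V$, so it equals $b(Z,\cdot)$ for some $Z$. Antilinear functionals with the same imaginary part coincide, so $A(Y,\bar W)=\zeta\beta(Z,W)$. Thus the $A$-orthogonal space $Y^\perp$ is a limit hyperplane. Suppose it contained a positive subspace of dimension $p$. Then $A$ would be negative semidefinite on the orthogonal complement of that subspace, which contains $Y$. This would force $Y\in\operatorname{Ker}A$, a contradiction. ∎

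We finish with the setting of [7].

**Corollary 7.2.** *Let $M$ be strictly pseudoconvex and $\partial\Omega\ne\emptyset$. If $q\le n-1$, the $\frac12$-estimate fails on $\Omega$. If $1\le q\le n-2$, then $(1+\square_b)^{-1}$ is non-compact on $(0,q)$-forms for a $C^2$-open, $C^\infty$-dense set of domains.*

**Proof:** The forms $\mathcal L_{0,\pm\xi}|_E$ are definite and of opposite signs, so no single alternative of (Z2) holds for both. Thus $Z(q)$ fails, and Theorem B gives the first statement.

At a non-characteristic point, the forms on $E_x$ with $\lambda=1$ make up a line $A+cL$, where $c\in\mathbb R$ and $L$ is the Levi form of $M$. Suppose that at some such point the $q$th and $(q+1)$st eigenvalues of $A$ relative to $L$ differ. This condition is open. It is also dense, as one sees by perturbing the Hessian of $\rho$ at one point.

Some form on the line is then non-degenerate with exactly $q$ negative eigenvalues. Let $J$ index those eigenvalues. The leading terms in (7.4) vanish, so $Q(u_\tau)=O(1)$. But $u_\tau$ tends weakly to zero while $\|u_\tau\|\to\|b\|>0$. Hence the domain of $Q$ is not compactly embedded in $L^2$. ∎

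## Appendix A. Higher Order Estimates

We keep the notation of Section 3.

**Lemma A.1.** *Uniformly in $\lambda$, and for every $j\in\mathbb Z$, smooth functions act boundedly in the norm $|\cdot|_j$, and*
$$|X_iv|_j\lesssim|v|_{j+1},\qquad|Nv|_{j+2}\lesssim|v|_j .$$
*For $j\ge0$ we also have $|\partial_kv|_j+\lambda|v|_j\lesssim|v|_{j+2}$.*

**Proof:** For fixed $\lambda$, Lemma 3.2 and the regularity theorem for subelliptic forms [12] show that $P$ and $\Delta$ have compact inverses preserving $C^\infty$. So a priori estimates suffice. For $j,l\ge0$ put
$$[v]_{j,l}=\sum_{|I|\le\min(j,l)}\|\Lambda^{(j-|I|)/2}X^Iv\|,\qquad[v]_j=[v]_{j,j},$$
and let $[\cdot]_{-j}$ be the norm dual to $[\cdot]_j$. By Lemma 3.2, $[v]_1\approx|v|_1$ and $[v]_1\lesssim[Pv]_{-1}$.

Give each $X_i$ weight $1$, and give a pseudodifferential operator of order $k/2$, $k=0,1,\dots$, weight $k$. Commuting with an $X_i$ does not raise the order of such an operator. So any product $W$ of these operators can be rewritten as a sum of products with all the $X_i$ on the right. If $W$ contains at most $l$ factors $X_i$, this gives
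$$\|Wv\|\lesssim[v]_{j,l}\ \text{ for weight}\le j,\qquad[Wv]_{-1}\lesssim[v]_{j,l}\ \text{ for weight}\le j+1 .$$
For the second bound, move one factor $\Lambda^{1/2}$ or $X_i$ to the far left.

Let $j\ge1$ and $W_I=\Lambda^{(j-l)/2}X^I$, where $l=|I|\le j$. The commutator $[P,W_I]$ is a sum of products of weight at most $j+1$ and products of weight $j+2$ with at most $l$ factors $X_i$. The latter come from brackets $[X_i,X_k]$, and they are absent if $l=0$. Hence
$$[W_Iv]_1\lesssim[PW_Iv]_{-1}\lesssim[Pv]_{j-1}+[v]_j+[v]_{j+1,l},$$
with the last term absent if $l=0$. On the other hand,
$$[v]_{j+1,l+1}\lesssim\sum_{|I|\le l}[W_Iv]_1+[v]_j.$$
Induction on $l$, and then on $j$, gives $[v]_{j+1}\lesssim[Pv]_{j-1}$ for all $j\ge0$.

The same argument applies to $\Delta$ and shows that $[v]_j\approx|v|_j$ for $j\ge0$. This proves the assertions for $j\ge0$, and for $j=-1$ in the case of $N$. The remaining cases follow by duality. ∎
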